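# A short proof of the Liverani–Terhesiu mixing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the mixing theorem of Liverani and Terhesiu for non-uniformly hyperbolic maps with infinite invariant measure. It includes the range $\beta\le\frac12$, which they deduce from a theorem of Gouëzel. A rank-one identity reduces the problem to one nonnegative sequence, and a Tauberian argument gives the asymptotics of that sequence. We use no perturbed eigenvalues, oscillatory integrals, local limit theorems or large deviations.

Two hypotheses of the theorem are printed in a weaker form than the original proof uses. We show by example that the printed versions do not suffice, and we prove the theorem under the versions actually used.

## 1. Statement

We follow the setting of [LT], with the numbering of its arXiv version. Let $f:M\to M$ be nonsingular, let $F=f^\varphi$ be the first return map to $Y\subset M$, and let $Y_n=\{\varphi=n\}$. The transfer operator $R$ of $F$ acts on Banach spaces $\mathcal B\subset\mathcal B_{\rm w}$ of distributions on $Y$, with norms $\|\cdot\|$ and $\|\cdot\|_{\rm w}$. Put $m(h)=\langle h,1\rangle$ and
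$$R_nh=R(1_{Y_n}h),\qquad R(z)h=R(z^\varphi h)=\sum z^nR_nh,\qquad T(z)=(I-R(z))^{-1}=\sum T_nz^n .$$
We write $\ll$ for inequality up to a constant factor. The following hypotheses are those of [LT].

**(H1)** There are continuous embeddings $C^\alpha\subset\mathcal B\subset\mathcal B_{\rm w}\subset(C^\gamma)'$, and $C^\alpha$ functions are bounded multipliers of $\mathcal B$. On $\mathcal B$, the operator $R$ has a simple eigenvalue $1$, and the rest of its spectrum lies in a disc of radius less than $1$. The eigenprojection is then $Ph=m(h)\mu$, where $\mu$ is an $F$-invariant probability measure.

**(H3)** $\mu(\varphi>n)=\ell(n)n^{-\beta}$, with $\ell$ slowly varying.

**(H5)** There is $\lambda>1$ such that, for $|z|\le1$ and $k\ge0$,
$$\|R(z)^kh\|_{\rm w}\ll|z|^k\|h\|_{\rm w},\qquad \|R(z)^kh\|\ll|z|^k(\lambda^{-k}\|h\|+\|h\|_{\rm w}).$$
Moreover, $I-R(z)$ is invertible on $\mathcal B$ for $|z|\le1$, $z\ne1$.

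**Theorem 1.** *Assume (H1), (H3), (H5) and one of the following.*

**(W)** *$\frac12<\beta<1$, and there are $\eta,\kappa\in(0,\beta)$ with $\eta+\kappa>\beta$ such that, for $h\in\mathcal B$,*
$$\sum_{j>n}\|R_jh\|_{\rm w}\ll n^{-\eta}\|h\|,\qquad \sum_{j>n}|m(R_jh)|\ll n^{-\kappa}\|h\|_{\rm w}.\tag{1}$$

**(S)** *$0<\beta<1$ and $\|R_n\|\ll\ell(n)n^{-1-\beta}$.*

*Let $d_0=1/(\Gamma(\beta)\Gamma(1-\beta))$. Then, for all $v,w\in C^\alpha$ supported on $Y$,*
$$\ell(n)n^{1-\beta}\int v\;w\circ f^n\,d\mu\longrightarrow d_0\int v\,d\mu\int w\,d\mu .$$
*In case (S), also $\ell(n)n^{1-\beta}T_n\to d_0P$ in the operator norm of $\mathcal B$.*

### Relation to the printed statement

In place of (W) or (S), Theorem 1.1 of [LT] assumes

- **(H2)** $|m(1_{Y_n}h)|\ll\mu(Y_n)^\varpi\|h\|$, with $0<\varpi\le1$ and $\varpi\beta>\epsilon_0$,

together with one of

- **(H4)(ii)** $\beta>\frac12$ and $\sum_{j>n}\|R_j\|_{\mathcal B\to\mathcal B_{\rm w}}\ll n^{-(\beta-\epsilon_0)}$, with $\epsilon_0<\max(2\beta-1,1-\beta)$;
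- **(H4)(iii)** $\|R_n\|\ll n^{-1-\beta}$.

Read literally, this statement is false in both cases (Section 7). Theorem 1 makes two corrections.

1. The proof of [LT, Lemma 3.4] uses (H2) in the form $\sum_j|1-z^j|\,|m(R_jh)|\ll|1-z|^\kappa\|h\|_{\rm w}$ for $\kappa<\varpi\beta$. At $z=1-1/n$ this gives the second inequality in (1). The first follows from (H4)(ii) for $\eta<\beta-\epsilon_0$. So our condition $\eta+\kappa>\beta$ is exactly their condition $\varpi\beta>\epsilon_0$.

2. Under (H4)(iii), [LT] invoke Gouëzel's theorem, whose hypothesis is (S). The two conditions agree when $\ell\asymp1$, as in the applications in [LT]. For $\beta>\frac12$, the literal (H4)(iii) is covered by (W) with $\mathcal B_{\rm w}=\mathcal B$.

### Previous proofs

The scalar theorem is due to Garsia and Lamperti [GL] for $\beta>\frac12$, and to Doney [D] under the local bound in (S). Caravenna and Doney [CD] found necessary and sufficient conditions.

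Operator renewal theory began with Sarig [S]. On a single Banach space, Melbourne and Terhesiu [MT1] treated $\beta>\frac12$, and Terhesiu [T1] gave a simpler proof. Gouëzel [G] proved case (S) by extending Doney's large deviation argument. The two-norm results in [LT] and [MT2] also use the Keller–Liverani perturbation theorem [KL]. Dolgopyat and Nándori [DN] derive mixing from a local limit theorem and local large deviation bounds.

### What is new

Those operator proofs all pass through the leading eigenvalue of $R(z)$ or a stable local limit theorem. Ours needs neither. It rests on three observations.

- The operator $I-R(z)+P$ is invertible on the whole closed disc. This replaces spectral perturbation theory.
- It suffices to show that one nonnegative sequence oscillates slowly. Karamata's theorem then supplies the limit.
- The derivative of the correlation generating function can be bounded using the invariance of $\mu$, where operator norms would lose a power of $n$.

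The proof occupies Sections 3–5 and assumes no renewal theorem, scalar or otherwise. It does not need the bound $\epsilon_0<\max(2\beta-1,1-\beta)$. Section 6 derives the operator form and the mixing rates of [LT] from the same estimates.

Several devices are borrowed. The two-norm estimate in Lemma 3 is the idea behind [KL]. Differentiating the renewal equation and splitting the convolution goes back at least to [CNW]. We integrate on circles approaching the unit circle as in [T1], and compare with a scalar renewal sequence as in [T2]. Wiener's lemma entered the subject in [S], and we prove the version we need by Brandenburg's trick [B].

## 2. Conventions

Throughout, $t=|1-z|$. For $n\ge2$, let $\mathcal C_n$ be the circle $z=(1-1/n)e^{i\theta}$, $|\theta|\le\pi$. On it $t\ge1/n$ and $t\gg|\theta|$. If $E=\sum E_nz^n$ is holomorphic in the unit disc $\mathbb D$, then
$$\|E_n\|\ll n^{-1}\int_{\mathcal C_n}\|E'\|\,d\theta.\tag{2}$$

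Let $A(x)=1/\mu(\varphi>x)$. We use three standard facts about regular variation [BGT].

- *Potter's bounds.* For each $\epsilon>0$, we have $A(y)/A(x)\ll(y/x)^{\beta+\epsilon}$ when $0<x\le y$, and $A(y)/A(x)\gg(y/x)^{\beta-\epsilon}$ when $\frac12\le x\le y$.
- *Summation.* $\sum_{j\le x}1/A(j)\sim x/((1-\beta)A(x))$.
- *Karamata's Tauberian theorem.* Let $a_j\ge0$, and let $B$ be regularly varying of index $\sigma>0$. Then $\sum_{j\le x}a_j\sim B(x)$ if and only if $\sum a_j(1-1/x)^j\sim\Gamma(1+\sigma)B(x)$.

A bounded Banach-valued function is holomorphic if it is holomorphic against a separating family of continuous functionals [AN]. So $R(z)$ is holomorphic in $\mathbb D$ as an operator on $\mathcal B$, and $\|R'\|\ll n$ on $\mathcal C_n$.

For $w\in C^\alpha$, the functional $\langle h,w\rangle=m(wh)$ is bounded on $\mathcal B$. The dynamics enters through the defining property of the transfer operator:
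$$\langle R(z_k)\cdots R(z_1)(v\mu),w\rangle=\int v\,z_1^{\varphi}z_2^{\varphi\circ F}\cdots z_k^{\varphi\circ F^{k-1}}\,w\circ F^k\,d\mu.\tag{3}$$
In particular, $\langle T_n(v\mu),w\rangle=\int_{Y\cap f^{-n}Y}v\;w\circ f^n\,d\mu$ for all $v,w\in C^\alpha$. We write $\varphi_k=\sum_{i<k}\varphi\circ F^i$.

## 3. A scalar Tauberian argument

**Proposition 2.** *Let $V=\sum V_nz^n=1/(1-g)$, where $g=\sum g_jz^j$ is holomorphic in $\mathbb D$. Suppose that*
$$V_n\ge0,\qquad |V(z)|\ll A(1/t),\qquad V(1-1/x)\sim A(x)/\Gamma(1-\beta)\quad(x\to\infty).\tag{4}$$
*Suppose also that either*

*(a) $\beta>\frac12$ and $|g'|\ll n/A(n)$ on $\mathcal C_n$, or*

*(b) $j|g_j|\ll1/A(j)$.*

*Then $nV_n\sim d_0A(n)$.*

**Proof.** Put $y_n=nV_n$, so that $\sum y_nz^n=zg'V^2$. Karamata's theorem gives $\sum_{i\le n}V_i\sim d_0A(n)/\beta$. Hence the average of $y_i$ over $n<i\le n+L$ is asymptotic to $d_0A(n)$, provided $L/n\to0$ slowly enough. It therefore suffices to prove
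$$y_{n+l}-y_n=o(A(n))\qquad\text{whenever }1\le l=o(n).\tag{5}$$

*Case (a).* The left side is the coefficient of $z^{n+l}$ in $(1-z^l)zg'V^2$. By Potter's bounds,
$$|1-z^l|\,|V|^2\ll\min(1,lt)A(1/t)^2\ll A(l)^2\min\{(lt)^{1-2\beta-\epsilon},(lt)^{-2\beta+\epsilon}\}.$$
For small $\epsilon$, the last minimum is a decreasing integrable function of $lt\in(0,\infty)$. Cauchy's formula on $\mathcal C_n$ gives
$$|y_{n+l}-y_n|\ll\frac n{A(n)}\,\frac{A(l)^2}{l}\ll A(n)(l/n)^{2\beta-1-\epsilon},$$
which proves (5).

*Case (b).* We use the identity
$$y_n=\sum_{i+j+k=n}jg_jV_iV_k.\tag{6}$$
Let $K_n=\max_{i\le n}y_i/A(i)$, $s=(1-\beta)/2$ and $0<\epsilon\le\frac13$. If $j\le\epsilon n$, then $i$ or $k$ is at least $n/3$. So these terms have total absolute value
$$\ll\frac{K_nA(n)}n\cdot A(n)\sum_{1\le j\le\epsilon n}\frac1{A(j)}\ll\epsilon^sK_nA(n).$$
The other terms total $O(A(n)^2/A(\epsilon n))=O(A(n)/\epsilon)$. Thus $K_n\ll\epsilon^sK_n+1/\epsilon$, with a constant independent of $\epsilon$. Taking $\epsilon$ small shows that $K_n$ is bounded, that is, $V_n\ll A(n)/n$.

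It follows that $\sum_{j+k=N}j|g_j|V_k\ll1$ for all $N$, on splitting the sum at $j=N/2$. So the terms of (6) with $i\le\epsilon n$ total $O(A(\epsilon n))$. Define the polynomials
$$D=\sum_{\epsilon n<j\le2n}jg_jz^j,\qquad \tilde V=\sum_{\epsilon n<i\le2n}V_iz^i .$$
We have shown that, for $1/\epsilon\le n\le N\le2n$, the number $y_N$ differs from the coefficient of $z^N$ in $D\tilde VV$ by $O((\epsilon^s+\epsilon^{\beta/2})A(n))$.

By Parseval's identity on the unit circle,
$$\|D\|_2\|\tilde V\|_2\ll_\epsilon\frac{\sqrt n}{A(n)}\cdot\frac{A(n)}{\sqrt n}=1 .$$
Also $|(1-z^l)V|\ll\min(1,lt)A(1/t)\ll A(l)$ in $\mathbb D$. By Cauchy–Schwarz, every coefficient of $(1-z^l)VD\tilde V$ is $O_\epsilon(A(l))$. Hence
$$|y_{n+l}-y_n|\le O\big((\epsilon^s+\epsilon^{\beta/2})A(n)\big)+O_\epsilon(A(l)).$$
Since $A(l)=o(A(n))$ and $\epsilon$ is arbitrary, (5) follows. ∎

## 4. The rank-one reduction

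In case (S) we replace $\mathcal B_{\rm w}$ by $\mathcal B$. Then (H1) and (H5) still hold, and (1) holds for all $\eta,\kappa<\beta$. So this section applies to both cases.

Summing $|z^j-z_0^j|\le\min(2,j|z-z_0|)$ against (1) over dyadic blocks gives, on $\overline{\mathbb D}$,
$$\|(R(z)-R(z_0))h\|_{\rm w}\ll|z-z_0|^\eta\|h\|,\qquad |m((R(z)-R(z_0))h)|\ll|z-z_0|^\kappa\|h\|_{\rm w}.\tag{7}$$
For $z\ne1$ put $V(z)=1+m(T(z)\mu)$. Its coefficients are $V_0=2$ and $V_n=\mu(Y\cap f^{-n}Y)\ge0$.

**Lemma 3.** *The operator $G(z)=(I-R(z)+P)^{-1}$ exists on $\mathcal B$ and is bounded uniformly in $z\in\overline{\mathbb D}$. It satisfies*
$$\|G(z)-G(z_0)\|_{\mathcal B\to\mathcal B_{\rm w}}\ll|z-z_0|^\eta\log(4/|z-z_0|).\tag{8}$$
*With $g=m(G\mu)$ we have, for $z\ne1$,*
$$T=G+V\,GPG,\qquad V=1/(1-g).\tag{9}$$

**Proof.** *Existence.* By (H1), $G(1)$ exists, with $G(1)\mu=\mu$ and $m\circ G(1)=m$.

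Let $z\ne1$ and $0<s<1$. The function $y=\sum_ks^kz^{\varphi_k}$ satisfies $y-1=sz^\varphi\,y\circ F$. Hence $\int|y-1|^2d\mu\le\int|y|^2d\mu$, that is, $\operatorname{Re}\int y\,d\mu\ge\frac12$. By (3),
$$\int y\,d\mu=m((I-sR(z))^{-1}\mu)\longrightarrow V(z)-1\qquad(s\to1).\tag{10}$$
So $V(z)\ne0$, and the Sherman–Morrison formula $G=T-TPT/V$ gives the inverse. It also gives $T\mu=VG\mu$. Together with the resolvent identity $T=G+TPG$, this yields (9).

*Bounds.* Let $\Sigma_L=\sum_{k<L}R(z)^k$. Multiplying $G(I-R(z))=I-GP$ on the right by $\Sigma_L$ gives $G=(I-GP)\Sigma_L+GR(z)^L$. By (H5),
$$\|Gh-\Sigma_Lh\|+\|Gh\|_{\rm w}\ll(1+\|G\|)\,(L\|h\|_{\rm w}+\lambda^{-L}\|h\|).\tag{11}$$

Let $x=G(z)h$. The identity $x=\Sigma_L(h-Px)+R(z)^Lx$, with one large fixed $L$, gives $\|x\|\ll\|h\|+\|x\|_{\rm w}$. For any $z_0$ we also have
$$x=G(z_0)h+G(z_0)(R(z)-R(z_0))x.\tag{12}$$
Estimating the weak norm of the last term by (7) and (11), we obtain for every $L\ge1$
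$$\|x\|\ll_{z_0}\|h\|+(L|z-z_0|^\eta+\lambda^{-L})\|x\| .$$
Choose $L$ large and then $z$ close to $z_0$, so that the last term is absorbed. Thus $G$ is locally bounded, and hence bounded by compactness. Finally, (8) follows from (12), (11) and (7), with $L$ a large multiple of $\log(4/|z-z_0|)$. ∎

Let $\psi(z)=\int(1-z^\varphi)\,d\mu$ and $U=1/\psi=\sum u_nz^n$. Then $u_n\ge0$ is the renewal sequence of independent copies of $\varphi$. Fix $\delta$ with $0<\delta<\eta+\kappa-\beta$, and note that $\delta<\eta<\beta$.

**Lemma 4.** *Both $U$ and $V$ satisfy (4). Moreover $\|T\|\ll A(1/t)$ and $|V-U|\ll t^{\delta-\beta}$.*

**Proof.** Since $\psi=(1-z)\sum z^n/A(n)$, Karamata's theorem gives $\psi(1-1/x)\sim\Gamma(1-\beta)/A(x)$.

Near $1$, write $z=e^{-s}$ with $|s|\sim t$. The function $\operatorname{Re}(1-e^{-\zeta})$ is nonnegative for $\operatorname{Re}\zeta\ge0$, and it is bounded away from zero when also $1\le|\zeta|\le2$. Therefore
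$$\operatorname{Re}\psi(z)\gg\mu(1/|s|<\varphi\le2/|s|)\gg1/A(1/t).$$

Applying $m$ to $(I-R(z)+P)G\mu=\mu$ gives
$$1/V=1-g=\psi-\rho,\qquad \rho=m\big((R-R(z))(\mu-G\mu)\big).\tag{13}$$
By (7) and (8), $|\rho|\ll t^{\eta+\kappa}\log(4/t)$, which is $o(|\psi|)$ as $z\to1$. This proves (4) for $U$ and $V$ near $1$.

Away from $1$, the functions $1-g$ and $\psi$ are continuous on $\overline{\mathbb D}$ and have no zeros. For $1-g$ this follows from (8) and (9). If $\psi(z)=0$, then $z^\varphi=1$ almost everywhere, so $y=1/(1-s)$, contradicting (10).

The last two claims follow from (9) and $V-U=UV\rho$. ∎

## 5. Proof of Theorem 1

### Case (W)

On $\mathcal C_n$, with $r=1-1/n$,
$$|\psi'(z)|\le\int\varphi r^{\varphi-1}d\mu\le\frac{\psi(r)}{1-r}\ll\frac n{A(n)}.\tag{14}$$
So Proposition 2(a) gives $nu_n\sim d_0A(n)$. Put
$$\Phi=\langle T(v\mu),w\rangle,\qquad E=\Phi-U\int v\,d\mu\int w\,d\mu .$$
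It remains to show that $E_n=o(A(n)/n)$. We bound $E'$ on $\mathcal C_n$ in two ways.

*First bound.* By (9), $\Phi=V\,m(G(v\mu))\,\langle G\mu,w\rangle+O(1)$. Let $L$ be a large multiple of $\log(4/t)$. By (8), $m(G(v\mu))=\int v\,d\mu+O(Lt^\eta)$.

Likewise $\langle G\mu,w\rangle=\int w\,d\mu+O(Lt^\eta)$. Indeed, (11) with $h=(I-R(z))\mu$ gives $\|G\mu-R(z)^L\mu\|\ll Lt^\eta$, and by (3),
$$|\langle\mu-R(z)^L\mu,w\rangle|\le L\|w\|_\infty\int|1-z^\varphi|\,d\mu\ll Lt^\eta .$$
Lemma 4 now gives $|E|\ll t^{\delta-\beta}$ in $\mathbb D$. By Cauchy's estimate on discs of radius $1/(2n)$,
$$|E'|\ll n\,t^{\delta-\beta}\qquad\text{on }\mathcal C_n.\tag{15}$$

*Second bound.* Fix $z\in\mathcal C_n$, put $\zeta=1/(3\|T(z)\|)$, and let
$$S=\zeta T(I+\zeta T)^{-1}=\sum_{k\ge0}\frac{\zeta}{(1+\zeta)^{k+1}}R(z)^k .$$
The first expression shows that $\|S\|\le\frac12$ and $T=\zeta^{-1}\sum_{p\ge1}S^p$. Since $T'=TR'T$,
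$$\Phi'(z)=\zeta^{-2}\sum_{p,q\ge1}\langle S^pR'S^q(v\mu),w\rangle .$$

Each term is $O(2^{-p-q}n)$. Each term is also $O(n/A(n))$. To see this, note that every power of $S$ is a convex combination of powers of $R(z)$. By (3) and the invariance of $\mu$,
$$|\langle R(z)^iR'(z)R(z)^k(v\mu),w\rangle|\le\|v\|_\infty\|w\|_\infty\int\varphi r^{\varphi-1}d\mu$$
for all $i,k\ge0$, and (14) applies.

Summing the smaller of the two bounds gives $|\Phi'|\ll A(1/t)^2\,n\log^2n/A(n)$. The same holds for $U'=-U^2\psi'$. So for every $\epsilon>0$,
$$|\Phi'|+|U'|\ll n^{1-\beta+\epsilon}t^{-2\beta}\qquad\text{on }\mathcal C_n.\tag{16}$$

*Conclusion.* In (2), use (15) for $|\theta|\le n^{\delta-1}$ and (16) elsewhere. This gives
$$|E_n|\ll n^{\beta-1}\big(n^{-\delta(\beta-\delta)}+n^{\epsilon-\delta(2\beta-1)}\big),$$
which is $o(A(n)/n)$ for small $\epsilon$. ∎

### Case (S)

Let $b_n=1/((n+1)A(n))$. Let $\mathcal A$ be the space of operator-valued series $E=\sum E_nz^n$ with $[E]:=\sup_n\|E_n\|/b_n<\infty$. By (S), it contains $R(z)$. We first show that it contains $G$.

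We have $b_j\ll b_n$ for $j\ge n/2$, and $\sum_{j\ge N}b_j\ll N^{-\beta/2}$. So $\mathcal A$ is a Banach algebra under an equivalent norm, and for every $N\ge1$,
$$[E^2]\ll[E]\sum_j\|E_j\|\ll[E]\Big(N\sup_{\mathbb D}\|E\|+N^{-\beta/2}[E]\Big).\tag{17}$$

By (8), $G$ is norm-continuous on $\overline{\mathbb D}$. It is holomorphic in $\mathbb D$, so it is a uniform limit of polynomials. Choose a polynomial $Q$ such that $E=I-Q\,(I-R(z)+P)$ has supremum norm at most $\frac14$. Apply (17) to $E^k$ with $N=2^k$, and take $k$-th roots. The spectral radius $\varrho$ of $E$ in $\mathcal A$ then satisfies
$$\varrho^2\le\varrho\max(\tfrac12,\,2^{-\beta/2}\varrho).$$
Hence $\varrho\le\frac12$, and $G=(I-E)^{-1}Q\in\mathcal A$.

In particular $|g_j|\ll b_j$, so Proposition 2(b) gives $nV_n\sim d_0A(n)$. The series $W=GPG$ lies in $\mathcal A$, and $\sum W_j=W(1)=P$. By (9),
$$T_n=G_n+\sum_{j\le n}V_{n-j}W_j .$$
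The term $G_n$ and the terms with $j>n/2$ total $O(b_nA(n))=O(1/n)$. Dominated convergence applies to the other terms, and gives $nT_n/A(n)\to d_0P$ in norm. Apply this to $v\mu$ and pair with $w$. ∎

This completes the proof of Theorem 1.

## 6. Operator convergence and rates

**Theorem 5.** *Assume (H1), (H3), (H5) and (W).*

1. *If $\eta>1-\beta$, then $\ell(n)n^{1-\beta}T_n\to d_0P$ in the norm $\mathcal B\to\mathcal B_{\rm w}$.*
2. *$\|T_n-u_nP\|_{\mathcal B\to\mathcal B_{\rm w}}\ll n^{-\delta}$ for every $\delta<\eta+\kappa-\beta$.*
3. *Suppose $\mu(\varphi>n)=cn^{-\beta}+O(n^{-2\beta})$, and let $q=\max\{k:(k+1)\beta>k\}$. Then there are real constants $a_k$, with $a_0=d_0/c$, such that*
$$u_n=\sum_{k=0}^qa_kn^{(k+1)(\beta-1)}+O(n^{-\beta}).$$

Part 1 is [LT, Theorem 4.3] for $\epsilon_0<2\beta-1$. The proof there uses this restriction, and Example C shows that it cannot be dropped.

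Parts 2 and 3 give the expansion of [LT, Theorem 5.1], which is the operator form of their Theorem 1.2. Our error is $O(n^{-(\varpi\beta-\epsilon)})$ for every $\epsilon>\epsilon_0$. This contains the bounds in their parts (i) and (iii). It also contains part (ii), if the error printed there, "$O(n^{-\epsilon_1})$ for any $\epsilon_1>\epsilon_0$", is read as $O(n^{-(\beta-\epsilon_1)})$.

**Proof.** We work on $\mathcal C_n$. Operator norms are $\mathcal B\to\mathcal B_{\rm w}$, and $\lessapprox$ means inequality up to a factor $O(n^\epsilon)$ for every $\epsilon>0$.

Let $W=GPG$. By (8) and Cauchy's estimate, $\|W-P\|\lessapprox t^\eta$ and $\|G'\|+\|W'\|\lessapprox n^{1-\eta}$. By (16) with $v=w=1$, we have $|U'|+|V'|\lessapprox n^{1-\beta}t^{-2\beta}$. Since $T-VP=G+V(W-P)$ and $nt\ge1$,
$$\|(T-VP)'\|\lessapprox n^{1-\eta}t^{-\beta}+n^{1-\beta}t^{\eta-2\beta}\ll n^{1-\eta}t^{-\beta}.$$
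By (2), $\|T_n-V_nP\|\lessapprox n^{-\eta}$. Section 5 with $v=w=1$ gives $nV_n\sim d_0A(n)$, so part 1 follows.

Next, (7), (8) and Cauchy's estimate give $|\rho'|\lessapprox n^{1-\kappa}t^\eta+n^{1-\eta}t^\kappa$. Let $\delta_0=\eta+\kappa-\beta$, which is smaller than $\beta$, $\eta$ and $\kappa$. From $V-U=UV\rho$ we get
$$|(V-U)'|\lessapprox nt^{\delta_0-\beta}\big((nt)^{-\beta}+(nt)^{-\kappa}+(nt)^{-\eta}\big)\ll n^{1-\delta_0}t^{-\beta}.$$
Now (2) gives $|V_n-u_n|\lessapprox n^{-\delta_0}$, which proves part 2.

For part 3, let $c'=c\,\Gamma(1-\beta)$. The tail hypothesis gives $\psi=c'(1-z)^\beta(1-X)$, where $X=(1-z)^{1-\beta}H(z)$ and $H_n=O(n^{-2\beta})$. Hence
$$U=\frac1{c'}\sum_{k<K}(1-z)^{k-(k+1)\beta}H^k+UX^K .$$
We have $|X|\ll t^{1-\beta}$. By (14), $|X'|\ll n^{1-\beta}/t$ and $|U'|\ll n^{1-\beta}t^{-2\beta}$. So $|(UX^K)'|\ll n^{1-\beta}$ for large fixed $K$, and by (2) the last term contributes $O(n^{-\beta})$.

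Put $a=(k+1)\beta-k$. The coefficients of $(1-z)^{-a}$ are $\omega_n=n^{a-1}/\Gamma(a)+O(n^{a-2})$, which settles the term $k=0$. For $k\ge1$ we have $a\le2\beta-1$. Thus $|\omega_n|\ll n^{2\beta-2}$, and $|\omega_{n-j}-\omega_n|\ll jn^{2\beta-3}$ for $j\le n/2$. The coefficients of $H^k$ are $O(j^{-2\beta})$, because $2\beta>1$. Splitting the convolution at $j=n/2$ shows that the $n$-th coefficient of $(1-z)^{-a}H^k$ is $H(1)^k\omega_n+O(1/n)$. For $k>q$ this is $O(1/n)$. ∎

## 7. The corrections are necessary

In each example, $Y=[0,1]$ and $F$ is piecewise affine, uniformly expanding and preserves Lebesgue measure $\mu$. The map $f$ is the tower over $F$ of height $\varphi$, with its levels laid out in $M=\mathbb R$. Noninvertible maps are allowed in [LT].

Unless stated otherwise, $\|h\|=\|h\|_\infty+\operatorname{Lip}h$, where $\operatorname{Lip}h$ is the supremum of the Lipschitz constants of $h$ on the branch intervals.

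### Example A: the printed (H2) does not suffice

Let $\frac12<\beta<1$, let $p_j\propto j^{-1-\beta}$ $(j\ge1)$ be a probability vector, and let $a=1/(2-p_1)$. Split an interval $J\subset(0,1)$ of length $a$ into intervals $I_j$ of length $ap_j$. Split $Y\setminus J$ into intervals $J_i=\bigcup_{2^i\le j<2^{i+1}}I_j'$ $(i\ge1)$, where $I'_j$ has length $ap_j$.

Let $F$ map $I_1$ and every $I_j'$ onto $J$, and let it map $I_j$ onto $J_i$ for $2^i\le j<2^{i+1}$. Put $\varphi=j$ on $I_j$ and on $I_j'$. Thus long excursions come in pairs, and (H3) holds.

*(H1) and (H5) hold.* The operator $R(z)$ contracts $\operatorname{Lip}$ by a fixed factor, and $\|R(z)^2h\|_\infty\le a^{-1}\|h\|_1+\operatorname{Lip}h$. This gives the inequalities of (H5) for each weak norm below. The unit ball of $\mathcal B$ is precompact in $L^1$, so the essential spectral radius is less than $1$ [H].

An eigenfunction with eigenvalue $\nu$, $|\nu|=1$, has $\operatorname{Lip}h=0$. It is therefore constant on $J$ and on each $J_i$. Eliminating its values on the $J_i$ expresses $1$ as a convex combination of $z/\nu$ and the numbers $z^{j+k}/\nu^2$, with $j,k$ in a common dyadic block. So $z=\nu$ and $z^4=z^5$. Hence $z=\nu=1$ and $h$ is constant. The eigenvalue is simple because $R$ is power-bounded.

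*The conclusion fails.* Successive return times of $f$ to $J$ are independent and identically distributed. Denote the first by $\tau$. For $r$ near $1$ and some $c>0$,
$$\int_J(1-r^\tau)\,d\mu=\psi(r)-\int_{J\setminus I_1}(1-r^\varphi)(1-r^{\varphi\circ F})\,d\mu\le(1-c)\psi(r),$$
because $\varphi\circ F>\varphi/2$ on $J\setminus I_1$. Therefore
$$\sum_n\mu(J\cap f^{-n}J)\,r^n=\frac{a^2}{\int_J(1-r^\tau)\,d\mu}\ge\frac{a^2}{(1-c)\psi(r)} .$$
Take a smooth $v=w\ge1_J$ supported on $Y$. The claimed limit would bound the left side by $(1+o(1))(\int v\,d\mu)^2/\psi(r)$. This is a contradiction when $\int v\,d\mu$ is close to $a$.

*Three weak norms.*

- With $\mathcal B_{\rm w}=L^1$, the printed (H2) and (H4)(ii) hold with $\varpi=1$ and $\epsilon_0=0$. **So the printed theorem is false.**

- Putting the weak norm into (H2), without the summed form, does not repair it. Take
$$\|h\|_{\rm w}=\|h\|_1+\sup_{k\ge0,\,n}\mu(Y_n)^{-1/2}\int_{F^{-k}Y_n}|h|\,d\mu .$$
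Then (H2) holds in this norm with $\varpi=\frac12$. Every transition probability into $Y_n$ is $O(1/n)=O(\mu(Y_n)^{1/2})$. Hence $\|R_jh\|_{\rm w}\ll\mu(Y_j)\|h\|$, and again $\epsilon_0=0$.

- With $\mathcal B_{\rm w}=L^p$, $1<p<\infty$, we have $\|R_jh\|_p\ll j^{-1-\beta/p}\|h\|$. With Hölder's inequality, this gives (1) for $\eta=\beta/p$ and $\kappa=\beta-\beta/p$. **So the condition $\eta+\kappa>\beta$ in Theorem 1 is sharp.**

In the next two examples, $F$ maps each interval $Y_j$, of length $p_j>0$, onto $Y$. Hypotheses (H1) and (H5) are checked as above.

### Example B: the factor $\ell(n)$ in (S) is needed

This is an explicit instance of a phenomenon in [CD, Proposition 1.6]. Let $H_i=2^ii^{-3/2}$, let $\Omega=\bigcup_{i\ge1}[2^i-H_i,2^i]$, and let
$$p_j\propto j^{-5/4}\big(1/\log(j+1)+1_\Omega(j)\big).$$
Then (H3) holds with $\beta=\frac14$ and $\ell(n)\sim c/\log n$. The printed (H2) and (H4)(iii) also hold.

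For $n=2^i$, the paths with one jump in $[n-H_i,n]$ give
$$u_n\gg n^{-5/4}\Big(\sum_{k\le H_i/2}u_k\Big)^2\gg n^{-3/4}i^{5/4}.$$
So $\ell(n)n^{3/4}u_n$ is unbounded. Since $\mu(Y_1\cap f^{-n-1}Y_1)=p_1^2u_n$, the conclusion fails for smooth $v=w\ge1_{Y_1}$, once $Y_1$ is placed in the interior of $Y$.

### Example C: operator convergence needs the restriction on $\eta$

Let $\beta=0.55$ and $p_j\propto j^{-1-\beta}$. Put $\omega_j=j^{-0.44}/p_j$ when $j$ is a power of $2$, and $\omega_j=1$ otherwise. Give $\mathcal B=\mathcal B_{\rm w}$ the norm $\sup_j\omega_j^{-1}\|h\|_{\operatorname{Lip}(Y_j)}$.

The operator $R(z)$ maps this space boundedly into the unweighted one, so (H1) and (H5) persist. Hypothesis (W) holds with $\eta=\kappa=0.44$. The printed hypotheses hold with $\epsilon_0=0.11$ and $\varpi=\frac14$.

For $n=2^i$, the unit vector $h=\omega_n1_{Y_n}$ has $m(T_nh)\ge n^{-0.44}$. So $n^{1-\beta}\|T_n\|$ is unbounded, although the correlations converge by Theorem 1.
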